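\documentclass[12pt,fleqn]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}
\usepackage[bookmarks=false]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{pro}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{rem}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\gen}[1]{\langle #1\rangle}

\date{}
\begin{document}

\begin{center}
{\bf\Large A Short Proof of the Classification of\\ Orientably-Regular Embeddings\\[3pt] of Complete Multipartite Graphs}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The orientably-regular embeddings of the complete multipartite graph $K_{m[n]}$, with $m\ge 3$ parts of size $n\ge 2$, were classified by Du and Zhang in two papers \cite{ZD,DZ}. We give a short proof of the whole classification, including the reduction to the graphs $K_{p[p^e]}$ and $K_{3[n]}$. No earlier classification of maps is used. The main calculations are replaced by a count of the elements inverted by a half-turn and by one quadratic congruence.
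\end{abstract}

\section{Introduction}
A \emph{map} is a 2-cell embedding of a connected graph in a closed surface. A map $\M$ on an oriented surface is \emph{orientably-regular} when its group $\Aut^+(\M)$ of orientation-preserving automorphisms is transitive, and hence regular, on the arcs. It is \emph{reflexible} if it is isomorphic to its mirror image, and \emph{chiral} otherwise. It has \emph{type} $\{\ell,d\}$ if its faces have length $\ell$ and its vertices have valency $d$.

The orientably-regular embeddings of $K_{m[n]}$ are known for all $m$ and $n$. The case $n=1$ is due to Biggs \cite{Big} and to James and Jones \cite{JJ}. The case $m=2$ was completed by Jones \cite{Jon}, and the case of prime $n$ was settled by Du, Kwak and Nedela \cite{DKN,DKN1}. For $m\ge3$ and $n\ge2$, Zhang and Du \cite{ZD} reduced the problem to $K_{p[p^e]}$ and $K_{3[n]}$ and solved part of the tripartite case, and Du and Zhang \cite{DZ} finished the classification. Theirs is the only earlier proof that we know. Besides \cite{ZD}, it relies on the maps found in \cite{DKN}, on the metacyclic groups of \cite{JNS1}, and on theorems of It\^o and of Conder and Isaacs about factorized groups. It then calculates with automorphisms of those metacyclic groups.

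In this paper we prove the classification without these ingredients. We state it with the groups and parameters of \cite{DZ}; the notation $\M(G;a,b)$ is explained in Section~2.

\begin{theorem}[classification theorem]\label{main}
Let $m\ge3$ and $n\ge2$. Up to isomorphism, the orientably-regular embeddings of $K_{m[n]}$ are exactly the following maps. In {\rm(3)} and {\rm(4)} we write $n=3^ek$ with $3\nmid k$.
\begin{enumerate}
\item[{\rm(1)}] $m=p\ge5$ is prime and $n=p^e$. For a fixed generator $r$ of $\Z_{p^{e+1}}^*$, let
\[
G_1(p,e)=\gen{a,c\mid a^{p^e(p-1)}=c^{p^{e+1}}=1,\ c^a=c^r}.
\]
The maps are $\M_1(p,e,j)=\M(G_1(p,e);a^j,a^{p^e(p-1)/2}c)$ with $j\in\Z_{p^e(p-1)}^*$.

\item[{\rm(2)}] $m=n=p\ge5$ is prime. For a fixed generator $t$ of $\Z_p^*$, let
\begin{align*}
G_2(p)=\langle w,z,c,g\mid{}& w^p=z^p=c^p=g^{p-1}=[w,z]=1,\ c^g=c^t,\\
& w^c=wz,\ z^c=z,\ w^g=w,\ z^g=z^t\rangle.
\end{align*}
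The maps are $\M_2(p,j)=\M(G_2(p);wg^j,cg^{(p-1)/2})$ with $j\in\Z_{p-1}^*$.

\item[{\rm(3)}] $m=3$ and $e\ge1$. With $3^eu\equiv1\pmod k$, let
\begin{align*}
G_3(k,e)=\langle a,b\mid{}& a^{2n}=b^2=c^{3^{e+1}}=[x_1,y_1]=1,\\
& y_1^a=x_1^{-1}y_1^{-1},\ c^a=c^2x_1^uy_1^{(1-3^e)u/2}\rangle,
\end{align*}
where $c=a^{3^e}b$, $x_1=a^{2\cdot3^e}$ and $y_1=x_1^b$. The maps are $\M_3(k,e,j)=\M(G_3(k,e);a^j,b)$ with $j\in\Z_{2n}^*$.

\item[{\rm(4)}] $m=3$. With $x=a^2$ and $y=x^b$, let
\begin{align*}
G_4(k,e,i,l)=\langle a,b\mid{}& a^{2n}=b^2=1,\ y^a=x^{-1}y^{-1},\\
&[x,y]=x^{in/3}y^{-in/3},\ (ab)^3=x^{ln/3}y^{-ln/3}\rangle.
\end{align*}
The maps are $\M_4(k,e,i,l,j)=\M(G_4(k,e,i,l);a^j,b)$, where either $(i,l)=(0,0)$ and $j=1$; or $e\ge1$, $(i,l)=(0,1)$ and $j=\pm1$; or $e\ge2$, $(i,l)\in\{(1,0),(1,1),(1,-1)\}$ and $j=\pm1$.
\end{enumerate}
Two maps in the same family are isomorphic if and only if they have the same parameters, where $j$ is read modulo $2\cdot3^e$ in {\rm(3)}. The only overlap between families is that the two maps $\M_3(k,1,j)$ are the two maps $\M_4(k,1,0,1,\pm1)$. The maps $\M_4(k,e,0,0,1)$ are reflexible and all the others are chiral. The types and numbers of the maps are given in Tables 1 and 2.
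\end{theorem}

\begin{center}\small
\begin{tabular}{l|l|l}
\multicolumn{3}{c}{\textbf{Table 1:} The maps and their types}\\[3pt]\hline
Maps & Number & Type\\\hline
$\M_1(p,e,j)$ & $p^{e-1}(p-1)\phi(p-1)$ & $\{(p-1)n/\varepsilon,\ (p-1)n\}$\\
$\M_2(p,j)$ & $\phi(p-1)$ & $\{(p-1)n/\varepsilon,\ (p-1)n\}$\\
$\M_3(k,e,j)$ & $2\cdot3^{e-1}$ & $\{3^{e+1},2n\}$\\
$\M_4(k,e,0,0,1)$ & $1$ & $\{3,2n\}$\\
$\M_4(k,e,0,1,\pm1)$ & $2$ & $\{9,2n\}$\\
$\M_4(k,e,1,0,\pm1)$ & $2$ & $\{3,2n\}$\\
$\M_4(k,e,1,\pm1,\pm1)$ & $4$ & $\{9,2n\}$\\\hline
\multicolumn{3}{l}{Here $\varepsilon=1$ if $p\equiv1\pmod4$, and $\varepsilon=2$ if $p\equiv3\pmod4$.}
\end{tabular}

\bigskip
\begin{tabular}{ll|c|c}
\multicolumn{4}{c}{\textbf{Table 2:} The number of embeddings of $K_{m[n]}$}\\[3pt]\hline
$m$ & $n$ & Reflexible & Chiral\\\hline
$3$ & $k$ & $1$ & $0$\\
$3$ & $3k$ & $1$ & $2$\\
$3$ & $3^ek$ $(e\ge2)$ & $1$ & $2\cdot3^{e-1}+8$\\
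$p\ge5$ & $p$ & $0$ & $p\,\phi(p-1)$\\
$p\ge5$ & $p^e$ $(e\ge2)$ & $0$ & $p^{e-1}(p-1)\phi(p-1)$\\\hline
\end{tabular}
\end{center}

Let $G=\Aut^+(\M)$, and let $H$ be the kernel of its action on the parts. The proof rests on three observations.
\begin{itemize}
\item Because there are at least three parts, $H$ has a central series whose factors are planes $\Z_q^2$ on which $G/H$ acts faithfully. The reduction theorem follows in a few lines.
\item For $K_{p[p^e]}$, the elements of $H$ inverted by the half-turn about a vertex form a cyclic normal subgroup of $H$. This gives a residue $\mu$ with $(\mu-1)(2\mu+1)\equiv0\pmod{p^e}$, which separates $p\ge5$ from $p=3$.
\item For $K_{3[n]}$, each of $(ab)^3$ and $[x,y]$ is centralized by an element that permutes the parts cyclically. Outside family (3), such an element centralizes at most three elements of $H$, and the relations of $G_4$ can be read off.
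\end{itemize}

\begin{rem}\rm
The overlap for $e=1$ is not mentioned in the statement in \cite{DZ}, but the totals there count these maps once.

Several ideas below come from earlier work. The subgroup $H$ and Proposition~\ref{red} are from \cite{ZD}. The element $c$, and the two quotient maps used in Section~4, appear in \cite{DZ}. That $H$ is a split metacyclic group when $n$ is an odd prime power is known from \cite{JNS1}. The argument with lines in Lemma~\ref{series} is a variant of one of Jones \cite[Lemma 6.3]{Jon}, and the product in Lemma~\ref{prod} is the tripartite form of the cartesian product of \cite{JNS2,Jon}. Lemma~\ref{cayley} is the usual construction of balanced Cayley maps \cite{SS}, and the count in Lemma~\ref{inv} is a standard device for groups of odd order.
\end{rem}

Section 2 fixes the notation and proves the reduction theorem. Sections 3 and 4 treat $K_{p[p^e]}$ and $K_{3[n]}$, and Section 5 assembles the proof of Theorem~\ref{main}.

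\section{Preliminaries}
Groups act on the right, $g^h=h^{-1}gh$ and $[g,h]=g^{-1}g^h$. We write $|g|$ for the order of $g$, and $X'$ and $\mathrm Z(X)$ for the derived subgroup and the center of a group $X$. A \emph{line} is a one-dimensional subspace.

We use the standard algebraic description of maps \cite{GNSS}. Let $G=\gen{a,b}$ be a finite group with $|b|=2$ and $\gen a\cap\gen{a^b}=1$. Join the cosets $\gen ag$ and $\gen abg$ for each $g\in G$. This simple graph has an orientably-regular embedding $\M(G;a,b)$ with group $G$, in which $a$ rotates the map by one step about the vertex $\gen a$ and $b$ reverses an edge at that vertex. Every orientably-regular embedding of a simple graph arises in this way. Two such maps are isomorphic if and only if some isomorphism of their groups matches the generating pairs. The type of $\M(G;a,b)$ is $\{|ab|,|a|\}$, and its mirror image is $\M(G;a^{-1},b)$.

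Beyond elementary group theory, we need three classical facts.
\begin{enumerate}
\item[(F1)] A finite product of two cyclic groups is supersolvable (Huppert \cite{H}). Hence its chief factors have prime order, and each nontrivial subgroup has a normal $q$-complement for the least prime $q$ dividing the order of that subgroup \cite[VI.9.1, VI.10.1]{Hup}.
\item[(F2)] A finite sharply 2-transitive group has an elementary abelian regular normal subgroup \cite[Section 3.4]{DM}.
\item[(F3)] In the modular group $\gen{a,b\mid b^2=(ab)^3=1}$, the elements $a^2$ and $ba^2b$ freely generate a normal subgroup with quotient $S_3$, namely the principal congruence subgroup of level 2.
\end{enumerate}

From now on $\M=\M(G;a,b)$ is an orientably-regular embedding of $K_{m[n]}$ with $m\ge3$; we allow $n=1$. Thus $|a|=(m-1)n$ and $|G|=m(m-1)n^2$. Let $H$ be the kernel of the action of $G$ on the parts, let $H_\gamma$ be the stabilizer in $H$ of a vertex $\gamma$, and set
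\[
x=a^{m-1},\qquad y=x^b,\qquad H(d)=\gen{x^d}\gen{y^d}\quad\text{for } d\mid n.
\]

\begin{lem}\label{basic}
The group $H=\gen x\gen y$ has order $n^2$ and is transitive on each part, and $G/H$ is sharply $2$-transitive on the parts. If $\gamma,\delta$ are adjacent, then $H_\gamma$ and $H_\delta$ are cyclic of order $n$ and $H=H_\gamma H_\delta$.
\end{lem}
\begin{proof}
The element $a$ permutes the neighbors of its fixed vertex in one cycle, so it permutes the $m-1$ parts containing them in one cycle. Hence $G/H$ is 2-transitive, and $H\cap\gen a=\gen x$ has order $n$. Since $\gen x\cap\gen y=1$, we have $|H|\ge n^2$, while $|G/H|\ge m(m-1)$. The order of $G$ forces equality in both. The orbits of $H$ therefore have length $n$, and the last assertion follows by arc-transitivity.
\end{proof}

\begin{lem}\label{series}
The group $H$ is nilpotent, and $H(d)\unlhd G$ for all $d\mid n$. If $q$ is a prime dividing $n/d$, then $V=H(d)/H(dq)\cong\Z_q^2$ is centralized by $H$. The image $L_\gamma$ of $H(d)\cap H_\gamma$ in $V$ is a line that depends only on the part containing $\gamma$, and different parts give different lines. In particular, $G/H$ acts faithfully on $V$.
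\end{lem}
\begin{proof}
Suppose first that $M=H(d)$ is a normal subgroup of $G$ and has a normal $q$-complement. Let $q^\nu>1$ be the $q$-part of $n/d$. The quotient of $M$ by this complement has order $q^{2\nu}$ and is generated by two elements of order at most $q^\nu$, so it is not cyclic. Hence $M/M'M^q\cong\Z_q^2$, where $M^q$ is generated by the $q$th powers. Now $M'M^q$ contains $H(dq)$ and has the same size. Thus $H(dq)=M'M^q\unlhd G$, and the images of $x^d,y^d$ form a basis of $V$. By arc-transitivity, $V=L_\gamma\oplus L_\delta$ whenever $\gamma$ and $\delta$ are adjacent.

Let bars denote the groups induced on $V$. By (F1), $H$ preserves a line $L$. Since the graph contains a triangle, there are adjacent $\gamma,\delta$ with $L_\gamma\ne L\ne L_\delta$. The group $\overline{H}_\gamma$ fixes $L_\gamma$ pointwise and preserves $L$. So its order divides $q-1$, and it acts trivially on $V/L$. The same holds for $\overline H_\delta$. Therefore $\overline H=\overline H_\gamma\overline H_\delta$ has order prime to $q$ and acts trivially on $V/L$. It follows that $\overline H$ is faithful on $L$, and so is cyclic. Its subgroups $\overline H_\gamma$ and $\overline H_\delta$ have the same order, being conjugate under $G$, so both equal $\overline H$. Thus $\overline H$ fixes $L_\gamma$ and $L_\delta$ pointwise, and $\overline H=1$. As $H$ is transitive on each part, $L_\gamma$ depends only on the part of $\gamma$.

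Now start with $d=1$, and at each step take for $q$ the least prime dividing $n/d$. By (F1) the argument above applies at every step, and it produces a central series of $H$. So $H$ is nilpotent. Its subgroups then have normal $q$-complements for every $q$, and the argument applies to all $d$ and $q$, by induction on $d$.
\end{proof}

\begin{pro}[reduction theorem]\label{red}
If $n\ge2$, then either $m=3$, or $m=p\ge5$ is prime and $n$ is a power of $p$.
\end{pro}
\begin{proof}
Let $q$ be any prime dividing $n$. By Lemma~\ref{series}, $G/H$ embeds in $\GL(2,q)$. By (F2) it has an elementary abelian regular normal subgroup $T$ of order $m$. If $q\mid m$, then $m=q$, because $q^2\nmid|\GL(2,q)|$. If $q\nmid m$, then $T$ is diagonalizable over an algebraic closure of $\Z_q$, and $a$ permutes the common eigenspaces of $T$. There are at most two of them, so $a^2H$ centralizes $T$. Since $a^2H$ fixes a part and $T$ is transitive, $a^2\in H$, and so $m=3$. Hence either $m=3$, or every prime divisor of $n$ equals $m$.
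\end{proof}

\section{Regular embeddings of $K_{p[p^e]}$}
In this section $m=p$ is an odd prime and $n=p^e$ with $e\ge1$. For use in Section~4 we allow $p=3$, and we define $G_1(3,e)$ and $\M_1(3,e,j)$ as in Theorem~\ref{main}(1), with $r=2$.

Let $s$ be the involution in $\gen a$, that is, the half-turn about the vertex $\gen a$, and put $c=sb$. Then $c^s=c^{-1}$. By (F2), $G$ has a normal Sylow $p$-subgroup $P$ of order $pn^2$, and $G/P$ is cyclic. Both $s$ and $b$ map to the involution of $G/P$, so $c\in P$. Since $c$ moves the part fixed by $a$, it permutes the parts in a $p$-cycle, and $c^p\in H$.

\subsection{The half-turn}

\begin{lem}\label{power}
If $h\in H\setminus H(p)$, then $h^{p^i}\notin H(p^{i+1})$ for $0\le i<e$, and $|h|=n$.
\end{lem}
\begin{proof}
Put $V_i=H(p^i)/H(p^{i+1})$, and let $i\le e-2$. The commutators of $H(p^i)/H(p^{i+2})$ lie in the central subgroup $V_{i+1}$, which has odd exponent $p$. So taking $p$th powers is a homomorphism, and it induces a linear map $V_i\to V_{i+1}$. This map sends the basis $x^{p^i},y^{p^i}$ to a basis, so it is bijective. The lemma follows.
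\end{proof}

\begin{lem}\label{inv}
\begin{enumerate}
\item[{\rm(1)}] The elements of $H$ inverted by $s$ form a cyclic group $N$ of order $n$. Moreover $H=N\rtimes\gen x$ and $H\gen a=N\rtimes\gen a$.
\item[{\rm(2)}] If $s$ inverts every element of a subgroup $A\le P$ of order $pn$, then $G=A\rtimes\gen a$, and $\gen a$ acts faithfully on $A$.
\end{enumerate}
\end{lem}
\begin{proof}
Let $X$ be $H$ or $P$, and let $I=\{h\in X\mid h^s=h^{-1}\}$. The function $h\mapsto h^{-1}h^s$ takes $|X:C_X(s)|$ values on $X$, and this number is at most $|X|/n$ because $s$ centralizes $x$. On $I$ the function is $h\mapsto h^{-2}$, which is injective since $|X|$ is odd. Hence $|I|\le|X|/n$. So a subgroup of order $|X|/n$ contained in $I$ must equal $I$. It is then normalized by $a$ and meets $\gen a$ trivially, since $a$ commutes with $s$.

This gives $G=A\rtimes\gen a$ in (2). An element of $\gen a$ centralizing $A$ is central in $G$, so it lies in $\gen a\cap\gen{a^b}=1$. For (1), note that $s$ moves every part not fixed by $a$. So $y$ and $y^s$ span different lines of $H/H(p)$, and $y^{-1}y^s$ has order $n$ by Lemma~\ref{power}. This element is inverted by $s$, and we take $N=\gen{y^{-1}y^s}$.
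\end{proof}

Let $\pi:H\to\Z_n$ be the homomorphism with kernel $N$ and $\pi(x)=1$, and put $\mu=\pi(y)$. Let $B=H\gen a$, the stabilizer of a part.

\begin{lem}\label{mu}
\begin{enumerate}
\item[{\rm(1)}] $\pi(x^g)=\mu$ for every $g\in G\setminus B$.
\item[{\rm(2)}] $\mu\equiv1\pmod p$ and $(\mu-1)(2\mu+1)\equiv0\pmod n$. In particular, $\mu=1$ if $p\ge5$.
\item[{\rm(3)}] If $e\ge2$ and $\mu\equiv1\pmod{p^2}$, then $|c|=p^{e+1}$.
\end{enumerate}
\end{lem}
\begin{proof}
(1) Since $B/N$ is cyclic, $\pi$ is invariant under conjugation by $B$. Also $x^{a^ihg}=(x^g)^{h^g}$ for $h\in H$. So $\pi(x^g)$ depends only on the double coset $BgB$. By 2-transitivity, $G\setminus B=BbB$.

(2) We have $x^{-\mu}y\in N$, so $y^s=x^\mu(x^{-\mu}y)^{-1}=x^\mu y^{-1}x^\mu$. Conjugating by $b$, we obtain
\begin{equation}\label{c}
x^c=y,\qquad y^c=y^\mu x^{-1}y^\mu.
\end{equation}
Thus $c$ has trace $2\mu$ on $H/H(p)$. A $p$-element has trace $2$, so $\mu\equiv1\pmod p$. Next, $y^c=x^{c^2}$ and $c^2\notin B$. Applying $\pi$ to the second equation of (\ref{c}) therefore gives $\mu=2\mu^2-1$. Finally, $2\mu+1\equiv3\pmod p$ is a unit if $p\ge5$.

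(3) Put $z=x^{-1}y$ and work modulo $H(p^2)$. By (\ref{c}), $x^c=xz$ and $z^c\equiv z$. Hence $x^{c^p}\equiv xz^p$, and $z^p\not\equiv1$ by Lemma~\ref{power}. But $H(p)$ is central in $H$ modulo $H(p^2)$. So $c^p\in H\setminus H(p)$, and $|c^p|=n$.
\end{proof}

\subsection{The maps $\M_1$ and $\M_2$}

\begin{lem}\label{cayley}
The maps $\M_1(p,e,j)$ and $\M_2(p,j)$ are pairwise non-isomorphic chiral embeddings of $K_{p[p^e]}$, where $e=1$ for $\M_2$. For $p\ge5$ their types are as in Table~$1$, and $\M_1(3,e,j)$ has faces of length $3^{e+1}$.
\end{lem}
\begin{proof}
Here $c$ denotes the generator in the presentations. In $G_1$ put
\[
A=\gen c,\quad A_0=\gen{c^p},\quad a_j=a^j,\quad \lambda=r^j.
\]
In $G_2$ put
\[
A=\gen c\times\gen z,\quad A_0=\gen z,\quad a_j=wg^j,\quad\lambda=t^j.
\]
The relations of $G_2$ say that $\gen{a_j}=\gen w\times\gen g$ acts on $A$, with $c^w=cz^{-1}$, $z^w=z$ and $g$ acting as the scalar $t$. So in both cases the group is $A\rtimes\gen{a_j}$, and $\gen{a_j}$ acts regularly on $A\setminus A_0$. The involution $s\in\gen{a_j}$ inverts $A$, and the second generator of the map is $b=sc^{\pm1}$. The underlying graph is therefore the Cayley graph of $A$ with connection set $A\setminus A_0$, which is $K_{p[p^e]}$.

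The map determines $A$, as the normal closure of $sb$. Hence it determines the family and the unique eigenvalue $\lambda$ of $a_j$ on $A$, and so it determines $j$. Passing to the mirror image inverts $\lambda$. Since $\lambda$ has order greater than 2, the map is chiral.

Finally, $a_jb=(a_js)c^{\pm1}$, and $a_js$ has eigenvalue $\rho=-\lambda$ and order $(p-1)n/\varepsilon$. If $p\ge5$, then $\rho\not\equiv1\pmod p$. So $a_js$ fixes no nontrivial element of $A$, and all elements of the coset $a_jsA$ are conjugate. Thus $|a_jb|=|a_js|$. If $p=3$, then $\rho\equiv1\pmod3$ and $(a_jb)^\nu=(a_js)^\nu c^{1+\rho+\dots+\rho^{\nu-1}}$. The exponent of $c$ has the same 3-part as $\nu$, so $|a_jb|=3^{e+1}$.
\end{proof}

We return to an arbitrary embedding $\M$ of $K_{p[p^e]}$, with $c=sb$.

\begin{theorem}\label{pp}
\begin{enumerate}
\item[{\rm(1)}] If $|c|=p^{e+1}$, then $\M\cong\M_1(p,e,j)$ for some $j$.
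\item[{\rm(2)}] If $|c|\ne p^{e+1}$ and $p\ge5$, then $e=1$ and $\M\cong\M_2(p,j)$ for some $j$.
\end{enumerate}
\end{theorem}
\begin{proof}
(1) By Lemma~\ref{inv}(2), $G=\gen c\rtimes\gen a$ with faithful action. Since $|a|=|\Z_{p^{e+1}}^*|$, we have $c^a=c^{r^j}$ for some $j$ prime to $|a|$. As $b=sc$, the map is $\M_1(p,e,j)$.

(2) By Lemma~\ref{mu}, $\mu=1$ and $e=1$. So $|c|=p$. The element $z=x^{-1}y$ generates $N$, and $z^c=z$ by (\ref{c}). Thus $s$ inverts $A=\gen c\times\gen z\cong\Z_p^2$, and $G=A\rtimes\gen a$ with faithful action. An element of order $p(p-1)$ in $\GL(2,p)$ has a repeated eigenvalue $\lambda$, which generates $\Z_p^*$. Since $G=\gen{a,c}$, the vector $c$ is not an eigenvector of $a$. So $c,c^a$ is a basis of $A$, in which $a$ acts by the companion matrix of $(X-\lambda)^2$. Hence $\lambda$ determines $\M$. By the proof of Lemma~\ref{cayley}, $\M_2(p,j)$ falls under the present case with $\lambda=t^j$, and every generator of $\Z_p^*$ has this form.
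\end{proof}

\section{Regular embeddings of $K_{3[n]}$}
In this section $m=3$ and $n=3^ek\ge1$ with $3\nmid k$. Thus $x=a^2$ and $G/H\cong S_3$. By Lemma~\ref{series}, $H=Q\times K$, where $Q=H(k)$ and $K=H(3^e)$.

\begin{lem}\label{rec}
Let $E=\gen{a,b}$ be any group with $b^2=1$, and put $x=a^2$ and $y=x^b$. Suppose that $|x|=n$, and that $\gen x\gen y$ is a normal subgroup of order $n^2$ with quotient $S_3$. Then $\M(E;a,b)$ is an embedding of $K_{3[n]}$.
\end{lem}
\begin{proof}
The images of $a$ and $a^b$ in $S_3$ are distinct involutions, so $\gen a\cap\gen{a^b}=\gen x\cap\gen y=1$. The graph is therefore simple, with $3n$ vertices and valency $2n$. The subgroup $\gen{a,y}$ has index 3 and does not contain $b$, so its cosets divide the vertices into three independent sets of size $n$.
\end{proof}

In particular, the images of $a,b$ in $G/K$ and $G/Q$ define embeddings $\M/K$ of $K_{3[3^e]}$ and $\M/Q$ of $K_{3[k]}$.

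\begin{lem}\label{prod}
The map $\M$ is determined by $\M/K$ and $\M/Q$, and its face length is the least common multiple of theirs. Every pair of orientably-regular embeddings of $K_{3[3^e]}$ and $K_{3[k]}$ arises in this way from some $\M$, which we call their product.
\end{lem}
\begin{proof}
The first sentence holds because $G$ embeds in $G/K\times G/Q$. Given two embeddings, let $a$ and $b$ be the diagonal generators in the direct product of their groups. The two components of $x=a^2$ have coprime orders, so $\gen x\gen y$ is the direct product of the two subgroups $H$. The quotient of $\gen{a,b}$ by it is generated by two involutions whose product has order 3. Now Lemma~\ref{rec} applies.
\end{proof}

\subsection{The maps $\M_4$}
Put $f=ab$. Put $w=x^{n/3}y^{-n/3}$ if $e\ge1$, and $w=1$ if $e=0$. We consider the maps that satisfy the following condition:
\begin{equation}\label{star}
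e\le1,\quad\text{or}\quad\M/K\ \text{is none of the maps}\ \M_1(3,e,j).
\end{equation}

\begin{lem}\label{fix}
We have $w^3=1$ and $w^a=w^b=w^{-1}$. If {\rm(\ref{star})} holds, then $C_H(g)=\gen w$ for every $g\in fH$.
\end{lem}
\begin{proof}
Let $g\in fH$. On each factor $H(d)/H(dq)$ with $q\ne3$, it acts with order 3. Its determinant is 1, since $gH\in(G/H)'$. If it had the eigenvalue 1, it would be unipotent and of order $q$. Hence $C_K(g)=1$ and $C_H(g)\le Q$. This settles the case $e=0$.

Let $e\ge1$ and $V=H(n/3)\cong\Z_3^2$. Three of the four lines of $V$ belong to the three parts, so the fourth is $G$-invariant. Each involution of $G/H$ is conjugate to $aH$, so it fixes pointwise the line of the part that it preserves. Being nontrivial on $V$, it inverts the fourth line. Since $b$ inverts $w$, the fourth line is $\gen w$. Thus $a$ inverts $w$ too, and $C_V(g)=\gen w$.

It remains to show that $C_Q(g)\le V$ when (\ref{star}) holds. This is trivial for $e=1$. For $e\ge2$ we pass to $\M/K$, and so assume $k=1$. Then $\mu\not\equiv1\pmod9$, by Theorem~\ref{pp}(1) and Lemma~\ref{mu}(3). Suppose that $g$ centralizes $h=x^iy^j$. Since $gH=cH$, the function $\pi$ takes the same value at $h$, $h^c$ and $h^{c^{-1}}$. By Lemma~\ref{mu}(1) and $y=x^c$, these three values are
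\[
i+j\mu,\qquad i\mu+j\mu,\qquad i\mu+j.
\]
So $i(\mu-1)\equiv j(\mu-1)\equiv0\pmod{3^e}$. Hence $3^{e-1}$ divides $i$ and $j$, and $h\in V$.
\end{proof}

Call a pair $(i,l)\in\{0,\pm1\}^2$ \emph{admissible} if $i=0$ whenever $e\le1$, and $l=0$ whenever $e=0$.

\begin{theorem}\label{rel}
If {\rm(\ref{star})} holds, then there is a unique admissible pair $(i,l)$ such that
\begin{equation}\label{R}
(ab)^3=w^l,\qquad y^a=x^{-1}y^{-1},\qquad[x,y]=w^i.
\end{equation}
\end{theorem}
\begin{proof}
First, $f^3\in C_H(f)=\gen w$. So $f^3$ commutes with $ba$, and $(ba)^3=(f^3)^b=f^{-3}$. Therefore
\[
yxy^a=ba\cdot ababa\cdot aba=(ba)f^3(ba)^2=1,
\]
which is the second relation. It gives $x^f=y$ and $y^f=y^{-1}x^{-1}$, whence
\begin{equation}\label{comm}
[x,y]^f=[y,y^{-1}x^{-1}]=[y,x^{-1}]=[x,y]^{x^{-1}}.
\end{equation}
So $[x,y]\in C_H(fx)=\gen w$. If $e\le1$, then $Q$ is abelian, so $H'\cap Q=1$ and $[x,y]=1$. Uniqueness holds because $|w|=3$ when $e\ge1$.
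\end{proof}

Next we show that all admissible pairs occur.

\begin{lem}\label{exist}
For each admissible $(i,l)$, some orientably-regular embedding of $K_{3[n]}$ satisfies {\rm(\ref{R})}.
\end{lem}
\begin{proof}
Define $w$ as before in the group
\[
X=\gen{x,y\mid x^n=y^n=[x^3,y]=[x,y^3]=1,\ [x,y]=w^i}.
\]
If $i=0$, then $X\cong\Z_n^2$. If $i\ne0$, then $9\mid n$, so $X'$ is central of order at most 3, and cubing is a homomorphism into the center. Hence $X=\gen x\gen y$. The relations hold in the group $\gen z\rtimes\gen x$ with $|z|=|x|=n$ and $z^x=z^{1+in/3}$, on putting $y=xz$. So $|X|=n^2$ in both cases. The assignments
\[
\alpha:(x,y)\mapsto(x,x^{-1}y^{-1}),\qquad\beta:(x,y)\mapsto(y,x)
\]
invert both $[x,y]$ and $w$, and they preserve the other relations. So they define automorphisms of $X$.

Let $a_0,b_0$ be the generators of the modular group in (F3), and let $\sigma,\tau$ be involutions that generate a dihedral group of order 18. In the direct product of these two groups, put $a=(a_0,\sigma)$, $b=(b_0,\tau)$ and $E=\gen{a,b}$. Then $x=a^2$ and $y=x^b$ lie in the first factor, while $\omega=(ab)^3$ lies in the second, has order 3, and is inverted by $a$ and $b$. Also $y^a=x^{-1}y^{-1}$, by the calculation in Theorem~\ref{rel}. So $E_0=\gen{x,y}\times\gen\omega$ is normal in $E$, with quotient $S_3$.

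Since $\gen{x,y}$ is free and $w$ is central in $X$, there is an epimorphism $E_0\to X$ with $x\mapsto x$, $y\mapsto y$ and $\omega\mapsto w^l$. It carries conjugation by $a$ and $b$ to $\alpha$ and $\beta$, so its kernel is normal in $E$. The quotient of $E$ by this kernel satisfies (\ref{R}) and the hypotheses of Lemma~\ref{rec}.
\end{proof}

The last step is to bound the order of $G_4$. This would be immediate if the relation $[x^3,y]=1$, which follows from (\ref{R}) and Lemma~\ref{fix} in each of our maps, were added to the presentation. We derive it from the other relations only in order to keep the presentation of \cite{DZ} unchanged.

\begin{lem}\label{order}
For admissible $(i,l)$, the group $G_4(k,e,i,l)$ has order at most $6n^2$.
\end{lem}
\begin{proof}
The subgroup $\gen{x,y}$ is normal of index at most 6, so it suffices to show that it equals $\gen x\gen y$. This is clear if $i=0$. Let $i\ne0$, so that $9\mid n$. It suffices to show that $[x^3,y]=1$, for then $x^3$, $y^3$ and $[x,y]$ are central in $\gen{x,y}$.

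Put $\kappa=[x,y]$ and $\kappa_j=\kappa^{a^j}$. The relations give $x^f=y$ and $y^f=y^{-1}x^{-1}=y^{a^{-1}}$. So $f^3$ centralizes $\gen{x,y}$, and (\ref{comm}) holds. With $\eta=y^{in/3}$ we have $\kappa=x^{in/3}\eta^{-1}$, and hence $\kappa_{-2}=\kappa^f=\eta(\eta^{a^{-1}})^{-1}=\kappa_0^{-1}\kappa_{-1}$. Consequently, for all $j$,
\begin{equation}\label{recur}
\kappa_{j+2}=\kappa_{j+1}\kappa_j^{-1},\qquad\kappa_{j+3}=\kappa_{j+1}\kappa_j^{-1}\kappa_{j+1}^{-1}.
\end{equation}
Thus $W=\gen{\kappa_{-1},\kappa_0}$ contains every $\kappa_j$. The element $g=fx$ fixes $\kappa_0$, and it sends $\kappa_{-1}$ to $\kappa^{bx}=\kappa_2^{-1}=\kappa_0\kappa_{-1}\kappa_0^{-1}$. So $W$ is normal in $\gen{a,g}=G_4(k,e,i,l)$, and $g$ acts on $W$ as $\kappa^{-1}$ does. So does $g^3=f^3x^{f^2}x^fx=f^3\kappa^{-1}$. Hence $\kappa^2\in\mathrm Z(W)$, and so $\kappa_j^2\in\mathrm Z(W)$ for all $j$. The first equation of (\ref{recur}) now shows that $W/\mathrm Z(W)$ is abelian.

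By the second equation, $\kappa_{j+6}$ is the conjugate of $\kappa_j$ by $(\kappa_{j+4}\kappa_{j+1})^{-1}$, which lies in $W'\le\mathrm Z(W)$. So $x^3=a^6$ centralizes $W$. Then so do $y^3$ and $\kappa\in\gen{x^3,y^3}$, and $W$ is abelian. Finally, $[x^3,y]=\kappa_4\kappa_2\kappa_0=\kappa_1^{-1}\kappa_2\kappa_0=1$.
\end{proof}

\begin{theorem}\label{four}
The maps $\M_4(k,e,i,l,j)$ of Theorem~{\rm\ref{main}} are pairwise non-isomorphic embeddings of $K_{3[n]}$, and they include every embedding that satisfies {\rm(\ref{star})}. Their faces have length $3$ if $l=0$ and $9$ otherwise. Only $\M_4(k,e,0,0,1)$ is reflexible.
\end{theorem}
\begin{proof}
The group of an embedding that satisfies (\ref{R}) is a quotient of $G_4(k,e,i,l)$ of order $6n^2$. By Lemmas~\ref{exist} and~\ref{order}, each admissible pair therefore belongs to exactly one embedding, namely $\M(G_4(k,e,i,l);a,b)$. Different pairs give different maps, and $(ab)^3=w^l$ gives the face length.

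Replacing $a$ by $a^{-1}$ inverts $x$, $y$ and $w$. It leaves $[x,y]$ unchanged, since this element is central in $H$, and it leaves $(ab)^3$ unchanged, since $(a^{-1}b)^3=(ba)^{-3}=w^l$. So the mirror image has the pair $(-i,-l)$. Thus $\M_4(k,e,i,l,j)$ has the pair $(ji,jl)$, and the list in Theorem~\ref{main}(4) yields each admissible pair once. Theorem~\ref{rel} completes the proof.
\end{proof}

Taking $e=0$, we see that $K_{3[k]}$ has a unique orientably-regular embedding $\mathcal F_k$. Its group $H$ is abelian and its faces are triangles.

\subsection{The maps $\M_3$}

\begin{theorem}\label{three}
For $e\ge1$, the map $\M_3(k,e,j)$ is the product of $\M_1(3,e,j)$ and $\mathcal F_k$.
\end{theorem}
\begin{proof}
Let $\M(G;a,b)$ be the product of $\M_1(3,e,1)$ and $\mathcal F_k$. We check the relations of $G_3(k,e)$ in each factor. In the first, $x_1=y_1=1$, and they reduce to the relations of $G_1(3,e)$. In the second, put $\nu=(3^e-1)/2$. There $x_1^u=x$, $y_1^u=y$ and $c=x^\nu ab$, and $c^3\in C_H(c)=1$ by Lemma~\ref{fix}. Hence
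\[
c^{-2}c^a=cc^a=x^\nu ab\cdot x^\nu ba=x^{\nu+1}(y^a)^\nu=xy^{-\nu}.
\]
This is the last relation, and the others are immediate from (\ref{R}). So $G$ is a quotient of $G_3(k,e)$.

In $G_3(k,e)$, the subgroup $\gen{x_1,y_1}$ is normal of order at most $k^2$, and the quotient by it satisfies the relations of $G_1(3,e)$. Thus $|G_3(k,e)|\le2\cdot3^{2e+1}k^2=|G|$, and $G\cong G_3(k,e)$. Replacing $a$ by $a^j$ does not change the underlying graph. It changes the first factor to $\M_1(3,e,j)$, and the second factor remains $\mathcal F_k$ by uniqueness.
\end{proof}

\section{Proof of Theorem~\ref{main}}
By Proposition~\ref{red}, the graph is either $K_{p[p^e]}$ with $p\ge5$ or $K_{3[n]}$. In the first case, Theorem~\ref{pp} and Lemma~\ref{cayley} show that the embeddings are exactly the maps in families (1) and (2), that these are distinct and chiral, and that their types are as stated.

Now let $m=3$. By Theorem~\ref{three}, Lemma~\ref{prod} and Lemma~\ref{cayley}, the maps $\M_3(k,e,j)$ are chiral embeddings of $K_{3[n]}$ with faces of length $3^{e+1}$, and two of them are isomorphic exactly when their parameters $j$ agree modulo $2\cdot3^e$. Every unit modulo $2\cdot3^e$ lifts to a unit modulo $2n$. So there are $2\cdot3^{e-1}$ such maps, and they include every embedding that fails (\ref{star}). All other embeddings lie in family (4), whose properties are given by Theorem~\ref{four}.

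If $e\ge2$, the face lengths show that families (3) and (4) are disjoint. If $e=1$, then (\ref{star}) always holds, so the two maps $\M_3(k,1,j)$ are the two maps of family (4) with faces of length 9. Counting the parameters gives Tables 1 and 2. \qed

\end{document}
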